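# Explicit superposition formulas and the least number of particular solutions for the Lie group SO(n+1,n)

Claude

*Autonomous unpublished manuscript*

Systems of nonlinear ordinary differential equations generated by the group ${\rm SO}(n+1,n)$ on its flag manifolds are considered. For the system on maximal isotropic subspaces, the general solution is expressed, for every $n$, by a closed rational formula in four particular solutions. Previously an implicit formula had been obtained for $n=2$. For an arbitrary parabolic subgroup, the least possible number of particular solutions is determined, and superposition formulas attaining it are constructed.

## 1. Introduction

A system of first-order equations
$$\dot x=\chi(x,t)$$
has a nonlinear superposition formula if its general solution is a function of finitely many particular solutions $x_1,\dots,x_m$ and of constants. The classical nonlinear example is the Riccati equation, where $m=3$ and the formula states that the anharmonic ratio of four solutions is constant.

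Such systems come from the action of a Lie group $G$ on a space $M=G/P$. Their solutions are $x(t)=g(t)\cdot u$, where $g(t)$ is a curve in $G$ and $u=x(0)$. If $g(t)$ can be recovered from $m$ solutions with initial values $u_1,\dots,u_m$, then
$$x=g(x_1,\dots,x_m,u_1,\dots,u_m)\cdot u \tag{1}$$
is a superposition formula [1]. One has to find the function $g$ and the least possible $m$. The condition $m\dim M\ge\dim G$ is necessary, but it is not sufficient.

The general methods were developed in [1]. They were applied to square and symplectic matrix Riccati equations in [2], to rectangular ones in [3], and to the groups ${\rm SU}(n,n)$ and ${\rm SO}(n,n)$ in [4] and [5]. Paper [6] deals with non-maximal parabolic subgroups of ${\rm SL}(n,\mathbf C)$, and [7] with the classification of the systems.

Burdík and Navrátil [8] studied the action of ${\rm SO}(n+1,n)$ on maximal isotropic subspaces. They showed that a matrix anharmonic ratio of four solutions remains in one similarity class. For $n=2$ they deduced an implicit superposition formula near $t=0$, and they left the case $n\ge3$ unsolved. Their system is a special case of the one for ${\rm SO}(n+1,n+1)$, but for this larger group the dimension count already requires five solutions.

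In the theory of algebraic groups, the least $m$ is called the connected or the generic base size, according to whether the stabilizer of $m$ generic points must be finite or trivial. Burness, Guralnick and Saxl [9] studied these numbers for maximal subgroups. Their results give the value four for the space used in [8] when $n\geq3$, but they give no formula. The related question of open orbits on $(G/P)^m$ was treated by Popov [10] and Devyatov [11]. To our knowledge, the least $m$ for non-maximal parabolic subgroups of ${\rm SO}(n+1,n)$ has not been determined.

In Sections 3 and 4 we solve the problem of [8] explicitly for all $n$, by constructing a moving frame in the sense of [12]. In Section 5 we treat every parabolic subgroup. There we use the Wronskian bound of Eisenbud and Harris [13] for flags osculating a rational normal curve. Sottile [14] applied these flags to orthogonal groups in order to strengthen a theorem of Belkale and Kumar [15]. We combine the bound with an inequality of the kind known from Kac's fundamental region for quivers [16].

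## 2. The group SO(n+1,n) and its systems of equations

We follow the notation of [8] and put $N=2n+1$. The group $G={\rm SO}(n+1,n)$ preserves the form $\langle y,y'\rangle=y^T\sigma y'$. The matrix $\sigma$ and the elements of the Lie algebra are
$$\sigma=\begin{pmatrix}1&0&0\\0&0&I\\0&I&0\end{pmatrix},\qquad 
\mathcal A=\begin{pmatrix}0&a^T&c^T\\-c&B&C\\-a&A&-B^T\end{pmatrix},\qquad A^T=-A,\quad C^T=-C .$$
For vectors $y,y'$, the map $y\wedge y':z\mapsto\langle y,z\rangle y'-\langle y',z\rangle y$ belongs to the Lie algebra.

A proper parabolic subgroup $P$ is the stabilizer of a flag $F_1\subset\dots\subset F_s$ of isotropic subspaces with dimensions $0<d_1<\dots<d_s\le n$. We put
$$d=d_s,\qquad n_j=d_j-d_{j-1},\qquad d_0=0,$$
and take for $M$ the manifold of all such flags. For an arbitrary smooth function $\mathcal A(t)$, let $\dot g=\mathcal A(t)g$ and $g(0)=I$. The corresponding system on $M$ has the solutions $F(t)=g(t)F(0)$.

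The case of [8] is $s=1$, $d=n$. A generic maximal isotropic subspace $L$ is spanned by the columns of
$$\Lambda=\begin{pmatrix}x^T\\ I\\ X\end{pmatrix},\qquad X=Y-\tfrac12xx^T,\qquad Y^T=-Y .$$
Along a solution we have $g(t)\Lambda(0)=\Lambda(t)D(t)$ with $D$ invertible. Differentiation gives $\dot DD^{-1}=B-cx^T+CX$ and
$$\begin{aligned}
\dot x&=a-B^Tx-Yc+\tfrac12xc^Tx-YCx,\\
\dot Y&=A+\tfrac12(xa^T-ax^T)-YB-B^TY+\tfrac12(Ycx^T+xc^TY)-YCY .
\end{aligned}\tag{2}$$
This is the system of [8], where $B$ is printed instead of $B^T$ in the first line.

A tuple $u\in M^m$ is called *fundamental* if the $m$ solutions starting at $u$ determine all the others. That is, two functions $\mathcal A(t)$ that give the same $m$ solutions must give the same solution for every initial value. A superposition formula valid for all coefficients can only be based on a fundamental tuple.

Let $\mathfrak h_u$ be the Lie algebra of the stabilizer of $u$. Then
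$$u\ \text{is fundamental}\iff \mathfrak h_u=0. \tag{3}$$
Indeed, a constant $\mathcal A\ne0$ in $\mathfrak h_u$ gives the same $m$ solutions as $\mathcal A=0$, although it moves some flag. Conversely, let $\mathfrak h_u=0$, and let $g_1(t)$, $g_2(t)$ give the same $m$ solutions. Then $g_1^{-1}g_2$ is a continuous curve in a discrete group, so it equals $I$.

"Generic" will mean "in a nonempty Zariski open set". The complexification of $M^m$ is irreducible, and the real points are Zariski dense in it. The number $\dim\mathfrak h_u$ is unchanged by complexification and is minimal at generic points. Hence, if $\mathfrak h_u\neq0$ for generic complex tuples, no tuple is fundamental.

A *rational superposition formula* is a rational map $\Psi$ such that $\Psi(gu,u,v)=gv$ for generic $g$ in the identity component of $G$, $u\in M^m$ and $v\in M$. This is the rational case of (1). The identity extends to complex points. If $\gamma\in{\rm SO}(N,\mathbf C)$ fixes a generic $u$, we get $g\gamma v=gv$ for generic $g$ and $v$, and so $\gamma=I$. A rational formula therefore requires the complex stabilizer of a generic tuple to be trivial.

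## 3. Reconstruction of the group element from four solutions

Let $(x_i,Y_i)$, $i=1,\dots,4$, be solutions of (2) on an interval containing $0$. As in [8], put
$$\Omega_{ik}=\Lambda_i^T\sigma\Lambda_k=x_ix_k^T+X_i^T+X_k,\qquad \omega_{ik}=\Omega_{ik}(0).$$
Then $\Omega_{ik}^T=\Omega_{ki}$ and
$$D_i^T\Omega_{ik}D_k=\omega_{ik}. \tag{4}$$
We suppose that $\omega_{12},\omega_{13},\omega_{23},\omega_{24}$ are invertible. By (4), the corresponding $\Omega_{ik}$ are then invertible on the whole interval. The matrix anharmonic ratio
$$R=\Omega_{31}^{-1}\Omega_{32}\Omega_{42}^{-1}\Omega_{41} \tag{5}$$
satisfies $R(t)=D_1R(0)D_1^{-1}$, as was found in [8]. To determine $D_1$ itself, we look for a vector that transforms by $D_1$.

The column $e=(1,0,-x_1^T)^T$ satisfies $\langle e,e\rangle=1$ and $\Lambda_k^T\sigma e=x_k-x_1$. Define
$$\beta=\Omega_{21}^{-1}(x_1-x_2),\qquad \nu=e+\Lambda_1\beta .$$
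Then
$$\langle\nu,\nu\rangle=1,\qquad \Lambda_k^T\sigma\nu=x_k-x_1+\Omega_{k1}\beta. \tag{6}$$
The last expression vanishes for $k=1,2$, so $\nu$ is a unit normal to the hyperplane $L_1+L_2$. Thus $g(t)\nu(0)=\pm\nu(t)$, and the sign is $+$ by continuity. Together with (4), this shows that the vector
$$q=\Omega_{31}^{-1}\Lambda_3^T\sigma\nu=\Omega_{21}^{-1}(x_1-x_2)-\Omega_{31}^{-1}(x_1-x_3) \tag{7}$$
satisfies $q(t)=D_1q(0)$. For the $n\times n$ matrix
$$K=\bigl(q,\;Rq,\;\dots,\;R^{n-1}q\bigr) \tag{8}$$
we therefore obtain $K(t)=D_1(t)K(0)$.

Suppose that $K(0)$ is invertible. Then $K(t)$ is invertible too. Writing $K^{-T}=(K^T)^{-1}$, we form the $N\times N$ matrix
$$\Phi=\bigl(\nu,\;\Lambda_1K,\;\Lambda_2\Omega_{12}^{-1}K^{-T}\bigr). \tag{9}$$
By (6), $\Phi^T\sigma\Phi=\sigma$. Moreover,
$$\begin{aligned}
g\Lambda_1(0)K(0)&=\Lambda_1D_1K(0)=\Lambda_1K,\\
g\Lambda_2(0)\omega_{12}^{-1}K(0)^{-T}&=\Lambda_2\Omega_{12}^{-1}D_1^{-T}K(0)^{-T}=\Lambda_2\Omega_{12}^{-1}K^{-T}.
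\end{aligned}$$
Hence $g(t)\Phi(0)=\Phi(t)$, that is,
$$g(t)=\Phi(t)\,\sigma\,\Phi(0)^T\sigma . \tag{10}$$

It remains to decide when $K(0)$ is singular. We work at $t=0$ and use the basis formed by the columns of $(\nu,\Lambda_1,\Lambda_2\Omega_{12}^{-1})$, whose Gram matrix is $\sigma$. In this basis $L_1$ and $L_2$ are the second and third coordinate blocks. For $k=3,4$, the subspace $L_k$ is spanned by the matrix with blocks $z_k^T$, $I$, $Z_k$, where
$$z_k=\Omega_{12}\Omega_{k2}^{-1}\Lambda_k^T\sigma\nu,\qquad Z_k=\Omega_{1k}\Omega_{2k}^{-1}\Omega_{21}.$$
Isotropy means that $Z_k=T_k-\frac12z_kz_k^T$ with $T_k$ antisymmetric. The matrix $Z_3$ is invertible, and
$$R=Z_3^{-T}Z_4^T,\qquad q=Z_3^{-T}z_3 .$$

If $K$ is singular, its columns span a proper $R$-invariant subspace. There is then a complex vector $w\ne0$ with $w^TR=\lambda w^T$ and $w^Tq=0$. This is the controllability test of [17]. For $y=Z_3^{-1}w$ we get $Z_4y=\lambda Z_3y$ and $z_3^Ty=0$. Since $y^TZ_ky=-\frac12(z_k^Ty)^2$, it follows that $z_4^Ty=0$ as well. Thus
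$$z_3^Ty=z_4^Ty=0,\qquad (T_4-\lambda T_3)y=0. \tag{11}$$

This has two consequences.

First, for fixed $\lambda$ and $y$, equations (11) are $2+(n-1)$ independent linear conditions on the free coordinates $z_3,z_4,T_3,T_4$. The pair $(\lambda,\mathbf Cy)$ depends on only $n$ parameters. So $K$ is invertible for generic initial values.

Second, the four nonzero vectors with blocks
$$(0,y,0),\qquad(0,0,Z_3y),\qquad(0,y,Z_3y),\qquad(0,y,\lambda Z_3y)$$
belong to $L_1,\dots,L_4$ respectively and lie in one plane.

Finally, suppose that some complex plane $\Pi$ contains a nonzero vector $p_i\in L_i$ for each $i$. The nonzero bivector of $\Pi$ can be written as $p_i\wedge p_i'$, so it maps $L_i$ into $\mathbf Cp_i$. It therefore lies in the complexification of $\mathfrak h_u$, and by (3) the tuple is not fundamental. We have proved the following statement.

**Theorem 1.** *Let $n\ge1$, and let $\omega_{12},\omega_{13},\omega_{23},\omega_{24}$ be invertible. The following conditions are equivalent:*

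*(a) $\det K(0)\ne0$;*

*(b) the four initial values form a fundamental tuple;*

*(c) no two-dimensional subspace of $\mathbf C^N$ meets the complexifications of all four $L_i(0)$ nontrivially.*

*These conditions hold for generic initial values. When they hold, $g(t)$ is given by (10) on the whole interval on which the four solutions are defined.*

## 4. The superposition formulas

By (10), the coordinates of a further solution $L_0(t)$ in the frame $\Phi(t)$ are constant. The three blocks of $\Phi^{-1}\Lambda_0=\sigma\Phi^T\sigma\Lambda_0$ are
$$\nu^T\sigma\Lambda_0,\qquad K^{-1}\Omega_{21}^{-1}\Omega_{20},\qquad K^T\Omega_{10}.$$
Suppose that $\omega_{20}$ is invertible. Right multiplication by the inverse of the middle block turns them into $\xi^T$, $I$, $\Xi$, where
$$\xi=K^T\Omega_{12}\Omega_{02}^{-1}\,(x_0-x_1+\Omega_{01}\beta),\qquad 
\Xi=K^T\Omega_{10}\Omega_{20}^{-1}\Omega_{21}K . \tag{12}$$
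These quantities do not depend on $t$, and isotropy gives $\Xi+\Xi^T+\xi\xi^T=0$.

Conversely, take any constants $\xi,\Xi$ satisfying this relation, and put
$$H=K+\beta\xi^T,\qquad J=\Omega_{12}^{-1}K^{-T}\Xi .$$
The columns of
$$\Phi(t)\begin{pmatrix}\xi^T\\I\\ \Xi\end{pmatrix}=e\xi^T+\Lambda_1H+\Lambda_2J$$
span a solution. Normalizing the middle block to $I$, we find
$$\begin{aligned}
x^T&=\bigl(\xi^T+x_1^TH+x_2^TJ\bigr)(H+J)^{-1},\\
Y&=\bigl(X_1H+X_2J-x_1\xi^T\bigr)(H+J)^{-1}+\tfrac12xx^T .
\end{aligned}\tag{13}$$
The matrix $H+J$ is singular exactly when this solution leaves the coordinate chart.

**Theorem 2.** *Under the conditions of Theorem 1, formula (13) gives the general solution of (2). Its $n(n+1)/2$ free constants are $\xi$ and the antisymmetric part of $\Xi$, and their values are given by (12). The formula covers every solution with $\det\omega_{20}\neq0$. All solutions without exception are given by $L(t)=\Phi(t)\sigma\Phi(0)^T\sigma L(0)$.*

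The number four cannot be lowered for $n\ge2$, because $3n(n+1)/2<n(2n+1)$. For $n=1$ we have $K=q$ and $\Omega_{ik}=-\frac12(x_i-x_k)^2$. The fourth solution drops out, and (12) becomes the anharmonic ratio
$$\xi=2\,\frac{(x_0-x_1)(x_3-x_2)}{(x_0-x_2)(x_1-x_3)} .$$

*Comments.* The formula of [8] uses only invariants of quadruples of solutions. This approach cannot work for large $n$. By Theorem 1, a quadruple has exactly $2n(n+1)-n(2n+1)=n$ independent invariants. An unknown fifth solution belongs to four quadruples, which give at most $4n$ equations. For $n\ge8$ this is less than $\dim M$. The constants (12) involve all five solutions at once.

## 5. Arbitrary parabolic subgroups

Now let $n\ge2$ and let $P$ be any proper parabolic subgroup. Put
$$\kappa=\begin{cases}3&\text{if } s\ge2\ \text{and}\ 3n_j\le N\ \text{for all } j,\\ 4&\text{otherwise.}\end{cases} \tag{14}$$
We set $l=2s+1$ and $F_0=0$, and complete each flag by $F_{l-j}=F_j^\perp$ for $0\le j\le s$. The dimensions of the quotients $F_j/F_{j-1}$ are
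$$(b_1,\dots,b_l)=(n_1,\dots,n_s,\,N-2d,\,n_s,\dots,n_1).$$
For a tuple $u=(F^{(1)},\dots,F^{(m)})$, let
$$S=F_s^{(1)}+\dots+F_s^{(m)},$$
and let ${\rm End}(u)$ be the algebra of linear maps preserving all the subspaces $F_j^{(i)}$, $1\le j\le l$. The algebra $\mathfrak h_u$ consists of the elements of ${\rm End}(u)$ that are skew with respect to the form.

### Lower bounds

We work over $\mathbf C$. In cases (i)–(iv) no tuple is fundamental.

(i) Let $m\le2$. Then $m\dim M\le2n^2<\dim G$.

(ii) Let $md\le N-2$. Then $S^\perp$ contains two independent vectors $y,y'$. The map $y\wedge y'$ vanishes on $S$, so it belongs to $\mathfrak h_u$.

(iii) Let $m=3$ and $3n_j>N$ for some $j$. We seek vectors $v_i\in F_j^{(i)}$ such that
$$v_1+v_2+v_3=0,\qquad v_{i+1}\perp F_{j-1}^{(i)}\quad(i \bmod 3).$$
These are $N+3d_{j-1}$ linear equations in $3d_j$ unknowns, so there is a nonzero solution. For generic $u$ the spaces $F_s^{(i)}$ have pairwise zero intersections. The $v_i$ then span a plane, and
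$$\pi=v_1\wedge v_2=v_2\wedge v_3=v_3\wedge v_1\neq0 .$$
For $z\in F_s^{(i)}$ we have $\pi z=-\langle v_{i+1},z\rangle v_i$. So $\pi$ annihilates $F_{j-1}^{(i)}$ and maps $F_s^{(i)}$ into $F_j^{(i)}$. Hence $\pi\in\mathfrak h_u$.

(iv) Let $m=3$ and $s=1$. By (ii) and (iii), only $N=3d$ and $N=3d+1$ remain, and then $d\ge2$. In both cases $\dim M=d(2N-3d-1)/2$ equals $\frac13\dim G$. A fundamental triple would therefore have a dense orbit.

Let $\Omega_{ik}$ be the Gram matrix between bases of the $i$-th and $k$-th subspaces. The function
$${\rm tr}\bigl(\Omega_{21}^{-1}\Omega_{23}\Omega_{13}^{-1}\Omega_{12}\Omega_{32}^{-1}\Omega_{31}\bigr)$$
is invariant and does not depend on the bases. Since $N\ge3d$, every symmetric $3d\times3d$ matrix is a Gram matrix of vectors in $\mathbf C^N$. We may thus take $\Omega_{ii}=0$, $\Omega_{12}=\Omega_{13}=I$ and $\Omega_{23}=I+\tau E_{12}$, where $E_{12}$ is a matrix unit. The function then equals $d-\tau^2$. It is not constant, so there is no dense orbit.

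One further case excludes rational formulas.

(v) Let $md=N-1$ with $m\ge3$. For generic $u$, the space $S$ is a nondegenerate hyperplane. Indeed, this is an open condition, and it is realized by the invertible Gram matrix with blocks $\Omega_{ik}=(1-\delta_{ik})I$. The map equal to $-1$ on $S$ and to $1$ on $S^\perp$ has determinant $1$ and fixes all the flags. So the generic stabilizer is nontrivial.

### Osculating flags

We show next that there are no other obstructions. Identify $\mathbf R^N$ with the polynomials in $z$ of degree at most $2n$, equipped with the form
$$\langle f,h\rangle=\sum_{\alpha=0}^{2n}(-1)^{n+\alpha}f^{(\alpha)}(z)\,h^{(2n-\alpha)}(z).$$
The right-hand side has zero derivative in $z$. The form is symmetric and has signature $(n+1,n)$.

For real $\tau$, let $F_j(\tau)$ consist of the polynomials vanishing at $\tau$ to order at least $b_{j+1}+\dots+b_l$. Evaluation of the form at $z=\tau$ gives $F_j(\tau)^\perp=F_{l-j}(\tau)$. Thus $F(\tau)\in M$. We call it the osculating flag at $\tau$.

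Let $W$ be a $k$-dimensional complex space of such polynomials. Let $o_1<\dots<o_k$ be the orders of vanishing at $\tau$ of its nonzero elements. The Wronskian of a basis of $W$ is a nonzero polynomial of degree at most $k(N-k)$. It vanishes at $\tau$ to order
$${\rm wt}_\tau W=\sum_{\alpha=1}^k(o_\alpha-\alpha+1).$$
For distinct points $\tau_1,\dots,\tau_m$ this gives the classical bound [13]
$$\sum_{i=1}^m{\rm wt}_{\tau_i}W\le k(N-k). \tag{15}$$

Suppose that nonnegative integers $w_j$ with sum $k$ satisfy $\dim(W\cap F_j(\tau))\ge w_1+\dots+w_j$ for all $j$. Then
$${\rm wt}_\tau W\ge\sum_{p<j}w_p\,(b_j-w_j). \tag{16}$$
To see this, put $\alpha_p=1+\sum_{j>p}w_j$. If $w_p>0$, the assumption gives $o_{\alpha_p}\ge\sum_{j>p}b_j$. The sequence $o_\alpha-\alpha+1$ is nondecreasing. So each of the $w_p$ indices with $\alpha_p\le\alpha<\alpha_p+w_p$ contributes at least $\sum_{j>p}(b_j-w_j)$, and (16) follows.

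**Lemma.** *Let $m\ge\kappa$ and $md\ge N-1$. Let $u$ consist of the osculating flags at $m$ distinct real points $\tau_i$. Then every element of ${\rm End}(u)$ acts on $S$ as a scalar.*

*Proof.* We complexify. The space $S^\perp=\bigcap_iF_{s+1}(\tau_i)$ consists of the polynomials of degree at most $N-1$ that are divisible by $v=\prod_i(z-\tau_i)^d$.

If $md\ge N$, then $S$ is the whole space, and we put $\varepsilon=0$. If $md=N-1$, then $S=v^\perp$, and we put $\varepsilon=1$. In the second case $v\notin F_s(\tau_i)$, because $d<N-d$. Hence $F_{s+1}(\tau_i)\not\subset S$.

In both cases $S$ has dimension $N'=N-\varepsilon$. The quotients of each filtration $F_j(\tau_i)\cap S$ have dimensions
$$b_j'=b_j-\varepsilon\delta_{j,s+1}>0 .$$

Put $\theta=1-2/m$. We claim that
$$b_j'\le\theta N'\ \text{ for all } j,\ \text{ with strict inequality for some } j. \tag{17}$$
For the middle block, $N'-2d\le\theta N'$ is equivalent to $md\ge N'$. Consider the other blocks.

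- If $\varepsilon=1$, then $n_j\le d=N'/m\le\theta N'$.
- If $\varepsilon=0$ and $m\ge4$, then $n_j<N/2\le\theta N$.
- If $\varepsilon=0$ and $m=3$, then $\kappa=3$ and $n_j\le N/3$.

Equality for all $j$ would give $2s+1=m/(m-2)$, that is, $m=3$ and $s=1$. This is excluded by $m\ge\kappa$, which proves (17).

Now let $0\le w_j\le b_j'$, and let $k=\sum_j w_j$ satisfy $0<k<N'$. By (17) and the Cauchy–Schwarz inequality,
$$\sum_jw_j(b_j'-w_j)\le\theta N'\Bigl(k-\sum_j\frac{w_j^2}{b_j'}\Bigr)\le\theta\,k(N'-k).$$
Equality in the second step requires $w_j/b_j'=k/N'$ for all $j$. In that case $0<w_j<b_j'$ for all $j$, and the first step is strict by (17). Therefore
$$\sum_jw_j(b_j'-w_j)<\theta\,k(N'-k). \tag{18}$$

Every $\varphi\in{\rm End}(u)$ preserves $S$. Suppose that $\varphi|_S$ is not scalar. After subtracting an eigenvalue, we may assume that $\varphi|_S$ has a kernel $W$ of dimension $k$, with $0<k<N'$. Its image $W'$ has dimension $N'-k$.

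Fix one point $\tau=\tau_i$ and put
$$w_j=\dim(W\cap F_j)-\dim(W\cap F_{j-1}).$$
Then $0\le w_j\le b_j'$. Since $W'\cap F_j$ contains $\varphi(F_j\cap S)$, its dimension is at least $\sum_{p\le j}(b_p'-w_p)$. We apply (16) to $W$ with the numbers $w_j$, and to $W'$ with the numbers $b_j'-w_j$. Adding the results and using (18), we get
$$\begin{aligned}
{\rm wt}_\tau W+{\rm wt}_\tau W'&\ge\sum_{p\ne j}w_p(b_j'-w_j)+\sum_{p<j}b_p'(b_j-b_j')\\
&=k(N'-k)-\sum_jw_j(b_j'-w_j)+\varepsilon d\\
&>\frac2m\,k(N'-k)+\varepsilon d .
\end{aligned}$$
Since $\varepsilon md=\varepsilon N'$, the sum over the $m$ points is strictly greater than $2k(N'-k)+\varepsilon N'$. By (15), however, this sum is at most
$$k(N-k)+(N'-k)(N-N'+k)=2k(N'-k)+\varepsilon N'.$$
This contradiction proves the lemma. $\square$

### Reconstruction of the group element

Let the columns of $\Lambda_j^{(i)}(t)$ form a basis of $F_j^{(i)}(t)$. For an unknown $N\times N$ matrix $h$, consider the linear equations
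$$\Lambda_{l-j}^{(i)}(t)^T\,\sigma\,h\,\Lambda_j^{(i)}(0)=0,\qquad 1\le i\le m,\quad 1\le j\le 2s. \tag{19}$$
They state that $hF_j^{(i)}(0)\subset F_j^{(i)}(t)$. Their solution space is therefore $g(t)\,{\rm End}(u)$, where $u$ is the tuple of initial values.

First let $m\ge\kappa$ and $md\ge N$. By the lemma, ${\rm End}(u)$ consists of scalars for the osculating tuples. By semicontinuity, the same holds for generic tuples. In particular $\mathfrak h_u=0$.

Write (19) as $\mathcal E\,{\rm vec}(h)=0$, where ${\rm vec}(h)$ is the column of entries of $h$. The real symmetric matrix $\mathcal E^T\mathcal E$ has the one-dimensional kernel spanned by ${\rm vec}(g)$. Its adjugate is thus a nonzero multiple of ${\rm vec}(g)\,{\rm vec}(g)^T$. Consequently,
$$\begin{gathered}
{\rm vec}(h)=\text{any nonzero column of }{\rm adj}(\mathcal E^T\mathcal E),\\
g(t)=(\det h)^{-1/N}\,h,\qquad F(t)=h\,F(0).
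\end{gathered}\tag{20}$$
The real root is unique because $N$ is odd, and it does not enter the expression for $F(t)$. The bases can be chosen rationally in the coordinates of the flags. So (20) is a rational superposition formula.

Now let $m\ge\kappa$ and $md=N-1$. For an osculating tuple, the lemma shows that every element of ${\rm End}(u)$ has the form $\lambda I+w\langle v,\cdot\rangle$. Since $F_{s+1}^{(i)}\not\subset S$, the vector $w$ belongs to $\bigcap_iF_{s+1}^{(i)}$, which is spanned by $v$. Conversely, for any tuple and any $v\in S^\perp$, the map $v\langle v,\cdot\rangle$ belongs to ${\rm End}(u)$.

Hence ${\rm End}(u)$ is spanned by $I$ and $v\langle v,\cdot\rangle$, with $v$ spanning $S^\perp$. This holds for osculating tuples and, by semicontinuity, for generic ones. Both maps are self-adjoint, so $\mathfrak h_u=0$.

For generic $u$, take a solution $h$ of (19) that does not vanish on $S$, and a nonisotropic $y\in S$. The map $h|_S$ is a nonzero multiple of $g(t)|_S$, and so
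$$g(t)|_S=\pm\Bigl(\frac{\langle y,y\rangle}{\langle hy,hy\rangle}\Bigr)^{1/2}h|_S . \tag{21}$$
The sign is fixed by continuity from $g(0)=I$. The hyperplane $S$ is nondegenerate by (v), so this restriction and the condition $\det g=1$ determine $g(t)$.

Combining these constructions with the lower bounds (i)–(v), we obtain the complete answer.

**Theorem 3.** *Let $n\ge2$, let $P$ be any proper parabolic subgroup of ${\rm SO}(n+1,n)$, and let $\kappa$ be given by (14). The least number of particular solutions that determine the general solution of the system on $G/P$ is*
$$m_0=\max\Bigl\{\kappa,\Bigl\lceil\frac{2n}{d}\Bigr\rceil\Bigr\}.$$
*The least number for which a rational superposition formula exists is*
$$m_1=\max\Bigl\{\kappa,\Bigl\lceil\frac{2n+1}{d}\Bigr\rceil\Bigr\}.$$
*For $m\ge m_0$, the osculating flags at any $m$ distinct real points form a fundamental tuple. For $m\ge m_1$, formula (20) holds for these tuples and for generic ones. If $m_0\le m<m_1$, then $md=2n$, and (21) gives a formula with one square root for generic tuples.*

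*Comments.* For ${\rm SO}(3,2)$, the pair $(m_0,m_1)$ is $(4,5)$ for isotropic lines, $(4,4)$ for isotropic planes and $(3,3)$ for full flags. The dimension count can give too small a value. For ${\rm SO}(6,5)$ with $(d_1,d_2)=(4,5)$, we have $3\dim M=57>55=\dim G$, and yet $m_0=4$.

For $s=1$ and $n\ge3$, the numbers $m_0$ and $m_1$ agree with Theorem 4(iii) of [9], except when $N=3d$ or $N=3d+1$. In these cases the arXiv version of [9] lists the connected base size $3$, whereas (iv) shows that it is $4$. The value $4$ is also consistent with Theorem 3 of [10], which excludes an open orbit on $M^3$ for $1<d<n$.

## 6. Conclusions

We have obtained three results.

1. For every $n$, the system (2) has the explicit rational superposition formula (13) in four particular solutions, with the constants of motion (12). This settles the case $n\geq3$ left open in [8]. For $n=2$ it replaces the local implicit formula by an explicit one.

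2. The formula needs no special choice of particular solutions. Under the stated invertibility of the matrices $\omega_{ik}$, it fails only when the four subspaces meet a common complex plane. In that case no superposition formula based on them can exist.

3. For every parabolic subgroup of ${\rm SO}(n+1,n)$, $n\geq2$, Theorem 3 gives the exact least number of particular solutions, both with and without the requirement of rationality. It also supplies explicit fundamental tuples and formulas that attain these numbers.
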